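# An elementary proof that the vertex stabilizers of tetravalent half-arc-transitive graphs are the concentric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that a group is the vertex stabilizer of a finite connected tetravalent half-arc-transitive graph if and only if it is a non-trivial concentric group. His proof depends on the classification of finite simple groups. We give a short, self-contained proof that treats all concentric groups at once. The main step is that *any* group of automorphisms of a 3-edge-connected graph lifts to the *full* automorphism group of a graph obtained by taking two successive abelian covers.

## 1. Introduction

Graphs are finite, simple and connected, with at least one edge. We write $|\Gamma|$ for the number of vertices of $\Gamma$. An *arc* is an ordered pair of adjacent vertices. Groups act on the left. A subgroup of $\operatorname{Aut}\Gamma$ is *half-arc-transitive* if it is transitive on vertices and on edges but not on arcs. The graph $\Gamma$ is half-arc-transitive if $\operatorname{Aut}\Gamma$ is.

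A group $H=\langle a_1,\dots,a_n\rangle$ is *concentric* if
$$|\langle a_i,\dots,a_j\rangle|=2^{j-i+1}\qquad(1\le i\le j\le n)$$
and there is an isomorphism $\varphi\colon\langle a_1,\dots,a_{n-1}\rangle\to\langle a_2,\dots,a_n\rangle$ with $\varphi(a_i)=a_{i+1}$. (The condition is usually printed for $i<j$, the $a_i$ being understood to be involutions; see [12, §4].)

**Theorem A** (Zhou [12, Theorem 1.2]). *A group is isomorphic to a vertex stabilizer in the full automorphism group of a tetravalent half-arc-transitive graph if and only if it is a non-trivial concentric group. Each such group occurs for infinitely many graphs.*

### Previous work

Marušič and Nedela [8] showed that the non-trivial concentric groups are the vertex stabilizers of half-arc-transitive *subgroups* $G\le\operatorname{Aut}\Gamma$ with $\Gamma$ tetravalent. The difficulty in Theorem A is to exclude further automorphisms. This was done for particular families by Marušič [7], Xia [11], Spiga and Xia [10] and others. Xia, Zhang and Zhou [13] treated the "tightly concentric" groups and stated the general case as a conjecture.

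Zhou's proof is the only proof of the general case that we know. Besides [8], it uses:

* a lifting theorem of Potočnik and Spiga [9], which rests on work of Bryant and Kovács [2] on Lie representations;
* the list of primitive groups of 2-power degree, which rests on the classification of finite simple groups;
* Gardiner's bound on the stabilizers of tetravalent 2-arc-transitive graphs;
* the theorem that a solvable half-arc-transitive group on a tetravalent graph has elementary abelian stabilizers;
* the results of [7, 10], for abelian groups and for groups of order at most $2^8$.

### What is new

Our proof uses none of these results. It assumes only elementary group theory and the basic properties of the cycle space of a graph.

A *covering* $\pi\colon\Sigma\to\Gamma$ is a map on vertices that sends the neighbours of each vertex $x$ bijectively onto the neighbours of $\pi x$. A walk in $\Gamma$ lifts uniquely once a lift of its initial vertex is chosen. An automorphism $\alpha$ of $\Sigma$ is a *lift* of $a\in\operatorname{Aut}\Gamma$ if $\pi\alpha=a\pi$. The lifts of the identity form the *deck group*, which acts freely on vertices by unique lifting of walks. The covering is *regular* if the deck group is transitive on each fibre.

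We say that a covering **realizes** $G\le\operatorname{Aut}\Gamma$ if it is regular, every element of $G$ has a lift, and every automorphism of $\Sigma$ is a lift of an element of $G$.

**Theorem B.** *Let $\Gamma$ be a 3-edge-connected graph. Every subgroup $G\le\operatorname{Aut}\Gamma$ is realized by coverings $\Sigma\to\Gamma$ with $|\Sigma|$ arbitrarily large.*

For simple 3-edge-connected graphs, this proves the conjecture with which Potočnik and Spiga end [9]. They proved it for arc-transitive groups with strongly graph-restrictive local action, and observed that the conjecture would settle the problem answered by Theorem A.

The proof has three parts.

1. An abelian cover defined by a sparse sublattice of the cycle lattice has no unexpected automorphisms (Lemma 2).
2. Consequently, the centralizer of any endomorphism of the cycle lattice can be realized (Lemma 3).
3. After one preliminary abelian cover, the lift of $G$ is such a centralizer.

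Part 1 is a finite, quantitative version of a known property of the infinite maximal abelian cover. That property follows from work of Eon [5]. Cançado, Coutinho and Spier [3] prove it by applying the maximum principle to automorphisms of bounded displacement, in the harmonic coordinates of Kotani and Sunada [6]. Lemma 2 uses the same mechanism. To our knowledge, Parts 2 and 3 and Theorem B are new.

Section 2 recalls standard facts, with proofs. Section 3 proves Theorem B. Section 4 deduces Theorem A, and includes a proof of the Marušič–Nedela result. An appendix, not needed for either theorem, strengthens Zhou's theorem on $p$-group covers.

## 2. Flows and abelian covers

A *chain* on $\Gamma$ is an integer-valued function $c$ on arcs with $c(v,u)=-c(u,v)$. Put $\|c\|=\max_e|c(e)|$. Automorphisms act on chains by $(ac)(ae)=c(e)$, preserving this norm. The chain $[W]$ of a walk $W$ assigns to an arc $e$ the number of times $W$ traverses $e$ minus the number of times it traverses the reverse arc $\bar e$. Thus $\|[W]\|$ is at most the length of $W$.

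A *flow* is a chain $f$ with $\sum_{v\sim u}f(u,v)=0$ at every vertex $u$. The flows form the cycle lattice $Z(\Gamma)=H_1(\Gamma;\mathbb Z)$. It is free abelian of rank $|E(\Gamma)|-|\Gamma|+1$ and is generated by the chains of oriented cycles. So the flows are exactly the chains of the closed walks at any given vertex. If $\pi\colon\Sigma\to\Gamma$ is a covering, a flow $f$ on $\Gamma$ *pulls back* to the flow $\tilde f(x,y)=f(\pi x,\pi y)$ on $\Sigma$.

**Lemma 1.** *A graph is 3-edge-connected if and only if its flows separate arcs, that is, for any arcs $e\ne e'$ some flow has $f(e)\neq f(e')$.*

*Proof.* Suppose the graph is 3-edge-connected. Deleting the edges underlying $e$ and $e'$ leaves a path that completes $e$ to an oriented cycle. The chain of this cycle is $1$ on $e$, and $0$ or $-1$ on $e'$.

Conversely, the values of a flow on the arcs leaving a set of vertices sum to zero. If $e$ is the only such arc, every flow agrees on $e$ and $\bar e$. If $e,e'$ are the only two, every flow agrees on $\bar e$ and $e'$. ∎

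We recall the usual construction of abelian covers; compare [1, 4]. Let $\Lambda\le Z(\Gamma)$ have finite index, and fix a vertex $o$. The graph $\Gamma_\Lambda$ has as vertices the cosets $x=[W]+\Lambda$, where $W$ is a walk starting at $o$. Since $\Lambda$ consists of flows, $x$ determines the last vertex $\pi x$ of $W$. Join $x$ to $x+[e]$ for each arc $e$ leaving $\pi x$.

Then $\pi\colon\Gamma_\Lambda\to\Gamma$ is a covering, and the lift of a walk $W$ that starts at $x$ ends at $x+[W]$. The *translations*
$$\tau_z\colon x\mapsto x+z\qquad(z\in Z(\Gamma)/\Lambda)$$
are deck transformations and act regularly on each fibre. So the covering is regular, with deck group $Z(\Gamma)/\Lambda$. Moreover, for $a\in\operatorname{Aut}\Gamma$,
$$a\text{ lifts if and only if }a\Lambda=\Lambda,\quad\text{and each lift }\alpha\text{ satisfies }\alpha\tau_z\alpha^{-1}=\tau_{az}.\tag{1}$$
Indeed, if $a\Lambda=\Lambda$ and $U$ is a walk from $o$ to $ao$, then $x\mapsto[U]+ax$ is a lift. Conversely, a lift $\alpha$ carries lifts of a walk $W$ to lifts of $aW$, so $\alpha(x+z)=\alpha x+az$ for all $z\in Z(\Gamma)$. This gives the formula in (1). Taking $z\in\Lambda$ gives $a\Lambda\subseteq\Lambda$, and equality holds because $a$ has finite order.

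## 3. Proof of Theorem B

**Lemma 2.** *Let $\Gamma$ be 3-edge-connected. Let $\Lambda\le Z(\Gamma)$ have finite index, with $\|z\|>6|\Gamma|+2$ for all non-zero $z\in\Lambda$. Then $\Gamma_\Lambda\to\Gamma$ realizes $\{a\in\operatorname{Aut}\Gamma: a\Lambda=\Lambda\}$.*

*Proof.* Call an automorphism of $\Gamma_\Lambda$ *short* if it moves every vertex a distance at most $3|\Gamma|$. Let $z$ be the chain of an oriented cycle of $\Gamma$. From any vertex one can walk to the cycle, go round it, and return the same way, in at most $3|\Gamma|$ steps. This walk has chain $z$, so $\tau_z$ is short. Hence the deck group is generated by short automorphisms.

We show that every short automorphism $\beta$ lies in the deck group. For each vertex $x$ choose a walk $W_x$ of length at most $3|\Gamma|$ from $x$ to $\beta x$. Let $f$ be any flow on $\Gamma$, and let $h(x)$ be the sum of its pullback $\tilde f$ along $W_x$.

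For an arc $(x,y)$, consider the closed walk formed by $(x,y)$, then $W_y$, then $(\beta y,\beta x)$, then $W_x$ reversed. The chain of its projection lies in $\Lambda$ and has norm at most $6|\Gamma|+2$, so it is zero. Therefore $\tilde f$ sums to zero along this walk:
$$h(y)-h(x)=\tilde f(\beta x,\beta y)-\tilde f(x,y).\tag{2}$$
Sum (2) over the neighbours $y$ of $x$. The right side gives zero, because $\tilde f$ is a flow. So $h(x)$ is the average of $h$ over the neighbours of $x$. The set where $h$ is largest is therefore closed under taking neighbours, and $h$ is constant.

Now (2) says that every flow $f$ takes the same value on the projections of $(x,y)$ and $(\beta x,\beta y)$. By Lemma 1 these projections are equal. Thus $\pi\beta=\pi$, as claimed.

So the deck group is the subgroup generated by all short automorphisms. Conjugates of short automorphisms are short, so this subgroup is normal in $\operatorname{Aut}\Gamma_\Lambda$. Every automorphism therefore permutes its orbits, which are the fibres, and so is a lift of an automorphism of $\Gamma$. Now apply (1). ∎

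**Lemma 3.** *Let $\Gamma$ be 3-edge-connected and let $\sigma$ be an endomorphism of $Z(\Gamma)$. For every sufficiently large integer $N$, the lattice $\Lambda=(N-\sigma)Z(\Gamma)$ has finite index, and $\Gamma_\Lambda\to\Gamma$ realizes $\{a\in\operatorname{Aut}\Gamma:a\sigma=\sigma a\}$.*

*Proof.* Choose $K\ge0$ with $\|\sigma z\|\le K\|z\|$ for all flows $z$, and let $N>3K+6|\Gamma|+2$. For $z\neq0$,
$$\|(N-\sigma)z\|\ge N-K>2K+6|\Gamma|+2.\tag{3}$$
So $N-\sigma$ is injective, $\Lambda$ has finite index, and Lemma 2 applies.

Let $a\in\operatorname{Aut}\Gamma$ and $\sigma'=a\sigma a^{-1}$, so that $a\Lambda=(N-\sigma')Z(\Gamma)$. If $\sigma'=\sigma$, then $a\Lambda=\Lambda$. Conversely, suppose $a\Lambda=\Lambda$, and let $z$ be the chain of an oriented cycle. Then
$$\sigma z-\sigma'z=(N-\sigma')z-(N-\sigma)z$$
lies in $\Lambda$ and has norm at most $2K$. By (3) it is zero. Cycles generate $Z(\Gamma)$, so $\sigma'=\sigma$. ∎

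**Proof of Theorem B.** Put $A=\operatorname{Aut}\Gamma$.

*Step 1: the first cover.* A lattice is not covered by finitely many hyperplanes. So by Lemma 1 there is a flow $f$ that takes distinct values on all arcs. The flows $af$, for $a\in A$, are then distinct. Choose an integer
$$m>\max\{6|\Gamma|+2,\ |G|,\ 2\|f\|\},$$
and put
$$\Delta=\Gamma_{mZ(\Gamma)},\qquad P=Z(\Gamma)/mZ(\Gamma).$$
The flows $af$ remain distinct in $P$. By Lemma 2, $\Delta\to\Gamma$ realizes $A$. Let $\hat G\le\operatorname{Aut}\Delta$ consist of all lifts of elements of $G$.

*Step 2: a test flow on $\Delta$.* Let $\tilde e$ be any arc of $\Delta$, lying over the arc $e$ of $\Gamma$. The arcs over $e$ are the $\tau_s\tilde e$ with $s\in P$. The graph $\Gamma-e$, obtained by deleting the edge underlying $e$, is connected and has no bridge. So it contains an oriented cycle, with chain $d$, say. Note that $d$ has order $m$ in $P$.

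Walk along $e$, follow a closed walk in $\Gamma-e$ with chain $d$, return along $\bar e$, and follow a closed walk in $\Gamma-e$ with chain $-d$. The total chain is zero, so the lift of this walk that begins with $\tilde e$ is closed. The chain $c$ of the lift is thus a flow on $\Delta$, and for $s\in P$,
$$c(\tau_s\tilde e)=\begin{cases}1&\text{if }s=0,\\-1&\text{if }s=d,\\0&\text{otherwise.}\end{cases}\tag{4}$$

In particular, $c$ separates $\tilde e$ from every other arc over $e$. Arcs over different arcs of $\Gamma$ are separated by pullbacks of flows. As $\tilde e$ was arbitrary, $\Delta$ is 3-edge-connected by Lemma 1. From now on, fix $\tilde e$, $d$ and $c$.

*Step 3: $\hat G$ is a centralizer.* Let $S\subseteq P$ be the image of the orbit $Gf$. Define an endomorphism of $Z(\Delta)$ by
$$\sigma=\sum_{r\in S}\tau_r .$$
Any $\alpha\in\operatorname{Aut}\Delta$ is a lift of some $a\in A$, and (1) gives
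$$\sigma':=\alpha\sigma\alpha^{-1}=\sum_{r\in aS}\tau_r .$$
If $a\in G$, then $aS=S$ and $\sigma'=\sigma$.

If $a\notin G$, then $aS\cap S=\varnothing$ by Step 1. Since $|S|=|G|<m$ and $d$ has order $m$, there is an $s\in S$ with $s-d\notin S$. Writing $\mathbf 1_X$ for the indicator function of $X$, we get from (4)
$$(\sigma c)(\tau_s\tilde e)=\mathbf 1_S(s)-\mathbf 1_S(s-d)=1,\qquad
(\sigma' c)(\tau_s\tilde e)=\mathbf 1_{aS}(s)-\mathbf 1_{aS}(s-d)\le0 .$$
So $\sigma'\ne\sigma$. Hence $\hat G$ is exactly the centralizer of $\sigma$ in $\operatorname{Aut}\Delta$.

*Step 4: the second cover.* By Lemma 3, some covering $\Sigma\to\Delta$ realizes $\hat G$. Along the composite $\Sigma\to\Delta\to\Gamma$, every element of $G$ lifts, and every automorphism of $\Sigma$ is such a lift. The composite is regular, because both factors are regular and the deck group $P\le\hat G$ lifts to $\Sigma$. So it realizes $G$. Finally, $|\Sigma|\ge|P|\ge m$, and $m$ can be arbitrarily large. ∎

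## 4. Proof of Theorem A

The two lemmas of this section are known. We include proofs to keep the argument self-contained.

**Lemma 4.** *A tetravalent edge-transitive graph $\Gamma$ is 3-edge-connected.*

*Proof.* Evaluation at an edge is a linear functional on $Z(\Gamma)$, defined up to sign. Call two edges equivalent if their functionals agree up to sign. By edge-transitivity, all classes have the same size $k$. A flow is determined by its values on one edge from each class, so
$$|E(\Gamma)|/k\ \ge\ \operatorname{rank}Z(\Gamma)=|E(\Gamma)|/2+1 .$$
Thus $k=1$. No functional is zero, since otherwise all would be. So flows separate arcs, and Lemma 1 applies. ∎

**Lemma 5** (Marušič and Nedela [8]). *A group $H$ is isomorphic to a vertex stabilizer in a half-arc-transitive subgroup $G\le\operatorname{Aut}\Gamma$, for some tetravalent graph $\Gamma$, if and only if $H$ is non-trivial and concentric.*

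*Proof.* **Only if.** An orbit of $G$ on arcs contains exactly one arc of each edge, so it orients $\Gamma$. By vertex-transitivity and counting, all in-degrees and out-degrees equal $2$. Call a directed walk of length $k$ a *$k$-walk*; there are $2^k|\Gamma|$ of them. Let $n\ge1$ be the largest integer such that $G$ is transitive on $n$-walks.

Suppose $g\in G$ fixes an $n$-walk. Then $g$ fixes both out-neighbours of its last vertex, since otherwise $G$ would be transitive on $(n+1)$-walks. Repeating this, $g$ fixes every vertex reachable from there by a directed walk. As $\Gamma$ has a directed Euler tour, $g=1$. So $G$ is regular on $n$-walks, and for $0\le k\le n$ the stabilizer of a $k$-walk has order $2^{n-k}$.

Choose $t\in G$ mapping a vertex $v_0$ to an out-neighbour, and put $v_i=t^iv_0$ for $i\in\mathbb Z$. Let $a_i$ be the unique involution in $G$ fixing the $(n-1)$-walk $(v_{i-n},\dots,v_{i-1})$. Then $ta_it^{-1}=a_{i+1}$. Also $a_i$ moves $v_{i-n-1}$, since it fixes no $n$-walk.

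For $1\le i\le j\le n$, the group $H_{i,j}=\langle a_i,\dots,a_j\rangle$ fixes $(v_{j-n},\dots,v_{i-1})$, so $|H_{i,j}|\le2^{j-i+1}$. If $i<j$, then $H_{i,j-1}$ fixes $v_{j-n-1}$ while $a_j$ does not, so $|H_{i,j}|\ge2|H_{i,j-1}|$. Hence $|H_{i,j}|=2^{j-i+1}$. In particular $G_{v_0}=H_{1,n}$, and this group is concentric, with $\varphi$ given by conjugation by $t$.

**If.** We use a variant of the permutation construction in [12, 13]. The subgroups $B=\langle a_1,\dots,a_{n-1}\rangle$ and $C=\langle a_2,\dots,a_n\rangle$ have index $2$ in $H$, so $H=B\sqcup Ba_n=C\sqcup Ca_1$. Let $H$ act on $H\times\mathbb Z/3\mathbb Z$ by left multiplication on the first coordinate. Define a permutation $t$ of this set by
$$t(ba_n^{\varepsilon},\,i)=(\varphi(b)a_1^{\varepsilon},\ i+\varepsilon)\qquad(b\in B,\ \varepsilon\in\{0,1\}),$$
and let $G=\langle H,t\rangle$, a finite group.

We have $tbt^{-1}=\varphi(b)$ for $b\in B$. On the other hand, $ta_nt^{-1}$ maps $(1,0)$ to $(a_1,1)$, so it is not in $H$. Hence $H\cap tHt^{-1}=C$. An element of $HtH$ adds $0$ or $1$ to the second coordinate of each point, whereas $t^{-1}$ adds $-1$ to that of $(a_1,0)$. Hence $t^{-1}\notin HtH$.

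Consider the digraph on $G/H$ with arcs $(gH,gtH)$, for $g\in G$. It has no loops or pairs of opposite arcs, because $t^{-1}\notin HtH$. Its in-degrees and out-degrees equal $|H:C|=2$. It is connected, because $G=\langle H,t\rangle$. So its underlying graph $\Gamma$ is tetravalent, and $G$ acts on $\Gamma$ half-arc-transitively with vertex stabilizer $H$.

It remains to show that the kernel $M$ of this action is trivial. We have $M\le H\cap tHt^{-1}=C$. Suppose $M\le\langle a_1,\dots,a_j\rangle$ with $j\ge1$. Since $a_1\notin C$, this subgroup meets $C$ in its index-2 subgroup $\langle a_2,\dots,a_j\rangle$. Therefore
$$M=t^{-1}Mt\le t^{-1}\langle a_2,\dots,a_j\rangle t=\langle a_1,\dots,a_{j-1}\rangle .$$
Descending from $j=n$ gives $M=1$. ∎

**Proof of Theorem A.** Necessity is Lemma 5 with $G=\operatorname{Aut}\Gamma$.

Conversely, let $H$ be a non-trivial concentric group, and take $\Gamma$ and $G$ from Lemma 5. By Lemma 4 and Theorem B, there are arbitrarily large graphs $\Sigma$ with a covering $\pi\colon\Sigma\to\Gamma$ that realizes $G$. Each such $\Sigma$ is tetravalent.

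The deck group is transitive on the preimage of each vertex, edge and arc. So the orbits of $\operatorname{Aut}\Sigma$ on vertices, edges and arcs are the preimages of the orbits of $G$. Hence $\Sigma$ is half-arc-transitive. For a vertex $x$ of $\Sigma$, each element of $G_{\pi x}$ has exactly one lift fixing $x$, since the deck group is regular on the fibre. Therefore $(\operatorname{Aut}\Sigma)_x\cong G_{\pi x}\cong H$. ∎

## Appendix: covers of prime-power degree

Zhou's intermediate result [12, Theorem 1.1] realizes $G$ with a $p$-group as deck group. It assumes that $\Gamma$ is tetravalent, that $G$ is half-arc-transitive with non-abelian stabilizers of order at least $2^9$, and that $p\ge|G|$. Theorem A does not need this, but a different choice of the second lattice gives it for every $G$ and every $p$.

**Proposition C.** *For every prime $p$, the coverings in Theorem B can be chosen with deck group a $p$-group.*

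*Proof.* Keep the notation of the proof of Theorem B, choosing $f$, $e$ and $d$ before $m$. If $af=\lambda f$, then $\lambda=\pm1$, so $a$ fixes every arc or reverses every arc. The latter is impossible at a vertex with two neighbours. So no two of the flows $af$ are proportional. None is proportional to $d$, which takes only three values.

For each $a\in A\setminus G$ we can therefore choose a homomorphism $\theta_a\colon Z(\Gamma)\to\mathbb Z$ that vanishes on $af$, but not on $d$ or on any $gf$ with $g\in G$. In Step 1, take $m$ to be a power of $p$ that also exceeds all $|\theta_a(d)|$ and $|\theta_a(gf)|$. In the group ring $\mathbb Z[P]$, which acts on $Z(\Delta)$, put
$$\rho=\prod_{g\in G}(1-\tau_{gf}),\qquad\nu_a=\sum_{j=0}^{m-1}\tau_{af}^{\,j}.$$

The character $\tau_z\mapsto\exp(2\pi i\,\theta_a(z)/m)$ does not vanish on $\rho\nu_a(1-\tau_d)$, so this element of $\mathbb Z[P]$ is non-zero. By (4), its coefficients are the values of the flow $\rho\nu_ac$ on the arcs over $e$. Thus $y_a=\nu_ac$ satisfies $\rho y_a\ne0$. However, if $\alpha$ is a lift of $a$, then $\alpha\rho\alpha^{-1}$ has the factor $1-\tau_{af}$, which annihilates $y_a$. So $\rho\alpha^{-1}y_a=0$.

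Let $N$ be a power of $p$ exceeding $6|\Delta|+2$ and all $\|\rho y_a\|$, and put
$$L=\{z\in Z(\Delta):\rho z\in NZ(\Delta)\}.$$
The group $\hat G$ commutes with $\rho$, so it preserves $L$. A lift $\alpha$ of $a\notin G$ does not preserve $L$, since $\alpha^{-1}y_a\in L$ and $y_a\notin L$. So the stabilizer of $NL$ in $\operatorname{Aut}\Delta$ is $\hat G$.

Since $N^2Z(\Delta)\le NL\le NZ(\Delta)$, Lemma 2 shows that $\Delta_{NL}\to\Delta$ realizes $\hat G$, and its deck group is a $p$-group. The group $P$ is also a $p$-group. Conclude as in Step 4. ∎
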